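\documentclass[11pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=2.4cm,right=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\Gs}{\overline{\mathcal G}}
\newcommand{\Hi}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Km}{K_{\mathrm{multi}}}
\newcommand{\Ks}{K_{\mathrm{simple}}}

\title{\textsc{Adam's Address: Optimal Root Finding\\ in Preferential Attachment Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
How many vertices of a large unlabeled preferential attachment graph must be selected to catch the first one (Adam) with probability $1-\eps$? The optimal exponent was known for the Barab\'asi--Albert tree. We give the answer, up to constant factors, for graphs with cycles. Each new vertex brings a random number of edges, with minimum value $m$, and attaches them proportionally to degree plus $\delta$. When multiple edges are visible, there is a phase transition between polynomial and logarithmic size. For the Barab\'asi--Albert graph the order is $1/\eps$, $\log^2(1/\eps)$ or $\log(1/\eps)$ according to whether $m=1$, $m=2$ or $m\geq3$. When multiple edges are erased and the out-degree can take two consecutive values, the order is $\eps^{-1/(m+\delta)}$, and it is attained by a rule that uses no knowledge of the model. This rule withstands Erd\H os--R\'enyi noise. In the Barab\'asi--Albert tree it does so up to edge density $1/\log n$, beyond which Adam cannot be found.
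\end{abstract}

\section*{Introduction}
We study preferential attachment graphs \cite{BA} with random out-degrees \cite{DEHH}, in the sequential version of \cite{AGS,BH}. Let $M$ be a positive integer-valued random variable with a finite exponential moment. Write $\nu_j=\P(M=j)$, $\mu=\E[M]$ and $m=\min\{j:\nu_j>0\}$, and fix $\delta>-m$. Let $M_2,M_3,\dots$ be independent copies of $M$. The graph $\G(2)$ consists of the vertices $1$ (Adam) and $2$ (Eve), joined by $M_2$ edges. For $n\geq 3$, the graph $\G(n)$ is obtained by adding the vertex $n$ with $M_n$ edges. These edges are attached one after the other, each to a vertex of $\{1,\dots,n-1\}$ chosen with probability proportional to its current degree plus $\delta$. We denote by $\Gs(n)$ the simple graph obtained from $\G(n)$ by forgetting multiplicities. The choice $M\equiv m$, $\delta=0$ gives the Barab\'asi--Albert graph, which is a tree when $m=1$. Three numbers govern our results:
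\[
a=m+\delta>0,\qquad \chi=\frac{\mu}{2\mu+\delta}\in(0,1),\qquad \beta=1-m(1-\chi).
\]

\paragraph{Finding Adam beyond trees.}
A \emph{rule of size $K$} receives a graph whose labels have been uniformly permuted and outputs at most $K$ vertices. It may be randomized and may depend on $n$. Its \emph{error} is the probability that Adam is not in the output. Let $\Km(\eps)$ be the smallest $K$ for which some rule of size $K$, applied to $\G(n)$, has an error whose $\limsup$ as $n\to\infty$ is at most $\eps$. Define $\Ks(\eps)$ in the same way with $\Gs(n)$. Clearly $\Km\le\Ks$.

The problem is due to Bubeck, Devroye and Lugosi \cite{BDL}, who proved that $c/\eps$ vertices are needed in the Barab\'asi--Albert tree. Contat, Curien, Lacroix, Lasalle and Rivoirard \cite{CCLLR} showed that $\eps^{-1+o(1)}$ vertices suffice there, by looking for Adam among the neighbors of a vertex of large degree. For uniform attachment trees the answer is $\exp(\Theta(\sqrt{\log1/\eps}))$ \cite{BDL,AFKLT}. In these trees the best rule is explicit, because all histories leading to a given tree are equally likely \cite{CX1}.

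Much less is known in the presence of cycles. For $M\equiv m$ and $\delta\geq0$, Banerjee and Huang \cite{BH} proved that ranking the vertices by degree requires
\begin{equation}\label{eq:BH}
\eps^{-1/(\chi a)+o(1)}
\end{equation}
vertices, which is $\eps^{-2/m+o(1)}$ in the Barab\'asi--Albert graph, and they raised the case of random out-degrees. Briend, Calvillo and Lugosi \cite{BCL} built rules of bounded size for uniform attachment graphs, and they list lower bounds and preferential attachment as open directions. To our knowledge, for $m\geq2$ neither an upper bound better than \eqref{eq:BH} nor a growing lower bound valid for all rules was available. We determine the optimal order. Below, $\asymp$ means equality up to constant factors as $\eps\to0$, and all constants depend only on $\delta$ and on the law of $M$.

\begin{theorem}[Simple graph]\label{thm:simple}
There is a rule of size $K$, which depends neither on $\delta$ nor on the law of $M$, whose output $\mathcal P_K(n)$ on $\Gs(n)$ satisfies
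\[
\P\big(1\in\mathcal P_K(n)\text{ for all large }n\big)\geq1-CK^{-(m+\delta)}.
\]
If $m=1$, or if $\nu_r\nu_{r+1}>0$ for some $r$, this rule is optimal up to a constant factor:
\[
\Ks(\eps)\asymp\eps^{-1/(m+\delta)}.
\]
\end{theorem}

\begin{theorem}[Multigraph]\label{thm:multi}
For every law of $M$ as above and every $\delta>-m$,
\[
\Km(\eps)\asymp
\begin{cases}
\eps^{-\beta/(\chi a)}&\text{if }\beta>0,\\
\log^2(1/\eps)&\text{if }\beta=0,\\
\log(1/\eps)&\text{if }\beta<0.
\end{cases}
\]
In particular, in the Barab\'asi--Albert graph, $\Km(\eps)$ is of order $1/\eps$ if $m=1$, of order $\log^2(1/\eps)$ if $m=2$, and of order $\log(1/\eps)$ if $m\geq3$.
\end{theorem}

Ranking by degree is therefore never optimal in the setting of \eqref{eq:BH}, and for $\beta<0$ it needs exponentially more vertices than the best rule. For $m\geq2$, the transition occurs when the power-law exponent $1+1/\chi$ of the degrees crosses $2+1/(m-1)$. For the Barab\'asi--Albert tree, Theorem~\ref{thm:simple} removes the factor $\eps^{o(1)}$ from \cite{CCLLR}, although their guarantee holds for all $n$ and ours for large $n$.

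The rule of Theorem~\ref{thm:simple} is also robust. Following Crane and Xu \cite{CX2}, suppose that we only see the union of $\Gs(n)$ with an independent Erd\H os--R\'enyi graph of edge probability $p=p_n$. It is known that degree-based rules tolerate sparse noise \cite{CX2,DLM}, and uniform attachment trees in noise are treated in \cite{DLM,BS}.

\begin{theorem}[Noise]\label{thm:noise}
\emph{(i)} If $p\to0$ and $p=o(n^{2\chi-1}/\log n)$, the rule of Theorem~\ref{thm:simple} applied to the noisy graph has error at most $CK^{-(m+\delta)}+o(1)$ as $n\to\infty$.

\emph{(ii)} In the Barab\'asi--Albert tree, where this condition reads $p\log n\to0$, it is sharp: if $p\log n\to\infty$ and $\eta>0$, the error of every rule of size $n^{1-\eta}$ tends to $1$.
\end{theorem}

Two questions remain open. When $m\ge2$ and the support of $M$ contains no two consecutive integers, for instance when $M\equiv m$, we only obtain $\Km(\eps)\le\Ks(\eps)\le C\eps^{-1/a}$ for the simple graph. Also, we prove the converse in Theorem~\ref{thm:noise} for the Barab\'asi--Albert tree only.

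The idea behind Theorem~\ref{thm:simple} is that
\begin{center}\emph{every vertex has an address, and Adam's is short.}\end{center}
An address is a list of degree ranks describing a walk in the graph. This extends the use of Eve in \cite{CCLLR} to chains of early vertices. Walks towards large degrees also appear in local search algorithms \cite{BBCKL}, and our cost function is that of a universal code for the integers \cite{Elias}. The lower bounds come from a re-rooting of histories, which replaces the symmetry between leaves used in \cite{BDL}.

\paragraph{Notation.} We write $d_v(n)$ and $\bar d_v(n)$ for the degrees of $v$ in $\G(n)$ and $\Gs(n)$, both zero if $v>n$. The \emph{weight} of $v\le n$ is $y_v(n)=d_v(n)+\delta$. The total weight is
\[
Z_n=2(M_2+\dots+M_n)+\delta n\geq an .
\]
The \emph{history} $\Hi_n$ records the out-degrees and the ordered lists of targets of the vertices up to $n$. We put $[k]=\{1,\dots,k\}$, $(y)_r=y(y+1)\cdots(y+r-1)$ and $\|\xi\|_s=\E[|\xi|^s]^{1/s}$. The positive constants $c$ and $C$ may change at each occurrence. They may depend on auxiliary parameters (such as $k,b,q,s$) that are fixed in terms of the model.

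\section{Definition of the packets}\label{sec:def}
As in \cite{CCLLR}, we call our output sets \emph{packets}. Ties between degrees are broken arbitrarily.

An \emph{address} is a finite sequence $(j_0,\dots,j_s)$ of positive integers, with $s\ge0$. To follow it in $\Gs(n)$, start from the vertex with the $j_0$-th largest degree and, for $i=1,\dots,s$, move to the neighbor of the current vertex with the $j_i$-th largest degree. If all these moves are possible, the address \emph{points to} the final vertex. Its \emph{cost} is
\[
g(j_0)\cdots g(j_{s-1})\cdot j_s,\qquad\text{where}\quad g(j)=4j(1+\log j)^2 .
\]
The first packet is
\[
\mathcal P_K(n)=\{\text{vertices pointed to by an address of cost at most }K/2\}.
\]
Since $\sum_j1/g(j)\le1/2$, the number of such addresses is at most
\[
\sum_{s\geq0}\ \sum_{j_0,\dots,j_{s-1}}\frac{K/2}{g(j_0)\cdots g(j_{s-1})}\le K .
\]
So $|\mathcal P_K(n)|\le K$ in every graph.

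The second packet is used when $m\geq2$ and multiplicities are visible. A pair of vertices is \emph{heavy} if it is joined by at least $m$ edges, and its \emph{level} is the smaller of the two degrees. Note that $\{1,2\}$ is heavy. We let $\mathcal Q_K(n)$ be the union of the $\lfloor K/2\rfloor$ heavy pairs of highest level, or of all heavy pairs if there are fewer.

Here is the heuristic behind the exponents. With probability of order $x^a$, Adam's degree is only a fraction $x$ of Eve's. This happens when he has no neighbor but Eve until time $t=x^{-1/\chi}$. About $t$ vertices then have a larger degree than Adam, which explains \eqref{eq:BH}. Only $t^\chi=1/x$ of them are neighbors of Eve, which gives Theorem~\ref{thm:simple}. Only about $\sum_{v\le t}v^{\beta-1}$ of them are joined to Eve by $m$ edges, which gives the transition in Theorem~\ref{thm:multi}. The main work is to handle the scenarios in which several early vertices are small, without losing more than a constant.

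\section{Estimates on the limit degrees}
\subsection{Continuous time}
A Yule process $Y$ started from $y>0$ jumps by $+1$ at a rate equal to its current value. We use the following classical facts (see \cite[Chapter III]{AN}). The limit $\Gamma=\lim e^{-s}Y(s)$ has the Gamma$(y)$ law. Given $\Gamma$, the jump times form a Poisson process of intensity $\Gamma e^s\,\mathrm ds$. The martingale $e^{-s}Y(s)$ is closed by $\Gamma$, so Doob's inequality gives
\begin{equation}\label{eq:doob}
\P\Big(\sup_s e^{-s}Y(s)\geq x\Big)\le(1-\theta)^{-y}e^{-\theta x}\qquad(0<\theta<1).
\end{equation}

We build the graph as in \cite{AGS}. Put $M_1=M_2$ and $\tau_1=\tau_2=0$. The vertex $v$ is born at time $\tau_v$ and then runs its own Yule process $Y_v$, started from $M_v+\delta$. After time $\tau_{n-1}$, the next $M_n$ jumps among the vertices $1,\dots,n-1$ designate the targets of $n$, and $\tau_n$ is the time of the last of these jumps. Thus $y_v(n)=Y_v(\tau_n-\tau_v)$. Set
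\[
\Gamma_v=\lim_{s\to\infty}e^{-s}Y_v(s),\qquad\Gamma_v^*=\sup_{s\geq0}e^{-s}Y_v(s),\qquad D_v=e^{-\tau_v}\Gamma_v .
\]
We call $D_v$ the \emph{limit degree} of $v$. The variables $\Gamma_v^*$, $v\geq2$, are i.i.d., and $\Gamma^*_1$ has the same law. By \eqref{eq:doob} they have an exponential moment. Hence $W=\sup_vv^{-\chi/2}\Gamma_v^*$ has finite moments of all orders.

The edges of a vertex $j\geq3$ are attached when the total weight of the older vertices is $Z_{j-1}+i$, for $0\le i<M_j$. We call these numbers the \emph{denominators} of $j$. In chronological order, the denominators start at $Z_2\geq2a$ and increase by at least $1$ at each step. Let $\Lambda_n$ be the sum of $1/z$ over the denominators $z$ of the vertices $3,\dots,n$.

\begin{lemma}[Regularity]\label{lem:clock}
For each $\ell\geq2$ there is an event $\mathcal R_\ell$ of probability at least $1-Ce^{-c\ell}$ on which, for all $v\geq u\geq\ell$,
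\begin{gather*}
|\tau_v-\tau_u-\chi\log(v/u)|\le C,\qquad|\Lambda_v-\Lambda_u-\chi\log(v/u)|\le C,\\
Z_v\le Cv,\qquad\sum_{i\le\ell}y_i(v)\le C\ell\,(v/\ell)^\chi .
\end{gather*}
\end{lemma}

\begin{proof}
We have $\tau_n-\tau_{n-1}=\sum_{i<M_n}E_{n,i}/(Z_{n-1}+i)$, where the $E_{n,i}$ are i.i.d.\ standard exponentials, independent of the out-degrees. The sums $E_n=\sum_{i<M_n}E_{n,i}$ are i.i.d., with mean $\mu$ and an exponential moment, and
\[
E_n/Z_n\le\tau_n-\tau_{n-1}\le E_n/Z_{n-1}.
\]
Consider the event that
\[
\Big|\sum_{j=2}^n(M_j-\mu)\Big|+\Big|\sum_{j=3}^n(E_j-\mu)\Big|\le\ell^{1/3}n^{2/3}\qquad\text{for all }n\geq\ell .
\]
By Bernstein's inequality, it fails with probability at most $C\sum_{n\geq\ell}\exp(-c\ell^{2/3}n^{1/3})\le Ce^{-c\ell}$. On this event $Z_n\le Cn$ for $n\ge\ell$. Since $Z_n\geq an$, both $1/Z_n$ and $1/Z_{n-1}$ equal $\chi/(\mu n)+O(\ell^{1/3}n^{-4/3})$ for $n>\ell$. Summation by parts gives
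\[
\sum_{u<n\le v}\frac{E_n}n=\mu\log(v/u)+O(1),\qquad\sum_{n>\ell}E_nn^{-4/3}=O(\ell^{-1/3}).
\]
This proves the first estimate. The second is obtained by replacing $E_n$ with $M_n$. Finally, after time $\tau_\ell$ the total weight of $[\ell]$ is a Yule process started from $Z_\ell$. When $Z_\ell\le C\ell$, the bound \eqref{eq:doob} shows that, outside an event of probability $e^{-\ell}$, it stays below $C\ell e^{s}$ at all times $\tau_\ell+s$. Together with the first estimate, this gives the last one.
\end{proof}

Let $L$ be the smallest $\ell$ such that $\mathcal R_\ell$ holds. It has an exponential tail. In particular $\tau_n-\chi\log n$ and $\Lambda_n-\chi\log n$ are almost surely bounded. Moreover, for fixed $k\geq2$,
\begin{equation}\label{eq:decay}
e^{\tau_k-\tau_v}\le C(L/v)^\chi\qquad\text{for all }v\geq k .
\end{equation}
Indeed, this follows from the lemma if $v\geq L\vee k$, and it is trivial otherwise.

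\begin{lemma}[Degree ranks stabilize]\label{lem:conv}
Almost surely, $e^{-\tau_n}d_v(n)$ and $e^{-\tau_n}\bar d_v(n)$ converge to $D_v$ uniformly in $v$. Consequently, for each $u$ and all large $n$, every vertex $v$ with $d_v(n)\geq d_u(n)$ or $\bar d_v(n)\geq\bar d_u(n)$ satisfies $D_v\geq D_u$.
\end{lemma}

\begin{proof}
We have $e^{-\tau_n}y_v(n)\le e^{-\tau_v}\Gamma_v^*$, which tends to $0$ as $v\to\infty$ by \eqref{eq:decay}. So it suffices to treat a fixed $v$, and the claim for $d_v(n)$ is clear. Given $\Hi_{j-1}$, the vertex $j$ sends at least two edges to $v$ with probability at most $\E[M^2]\,(y_v(j-1))_2/Z_{j-1}^2=O(j^{2\chi-2})$. By the conditional Borel--Cantelli lemma, the number of such $j\le n$ is $O(n^{(2\chi-1)_+}\log n)$. Since $M_j=O(\log j)$, we get $d_v(n)-\bar d_v(n)=o(n^\chi)$. For the last claim, note that $D_u>0$ and $D_v\to0$, so that $\sup\{D_v:D_v<D_u\}<D_u$.
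\end{proof}

\subsection{Merging the first vertices}
Fix $k\geq2$. After time $\tau_k$, the total weight of $[k]$ is a Yule process started from $Z_k$. Its normalized limit is
\[
\Gamma_{[k]}=e^{\tau_k}S,\qquad\text{where}\quad S=D_1+\dots+D_k .
\]
Since $Z_k\geq ak$, the variable $1/\Gamma_{[k]}$ has finite moments of all orders less than $ak$. The \emph{merged process} consists of this Yule process together with $(M_v,Y_v)_{v>k}$. It determines the ratios $D_v/S$ for $v>k$. It also determines the targets of the vertices $v>k$ in the \emph{merged graph}, where $[k]$ is contracted to one vertex. By \eqref{eq:decay},
\begin{equation}\label{eq:ratio}
\frac{D_v}S=e^{\tau_k-\tau_v}\frac{\Gamma_v}{\Gamma_{[k]}}\le C\Big(\frac Lv\Big)^\chi\frac{\Gamma_v}{\Gamma_{[k]}}\qquad(v>k).
\end{equation}
The jumps of the total weight of $[k]$ are shared among its vertices by a P\'olya urn, independently of the jump times. Hence, given $\Hi_k$, the vector
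\[
X=(D_1/S,\dots,D_k/S)
\]
is independent of the merged process and has the Dirichlet law with parameters $(y_i(k))_{i\le k}$. The next lemma uses this independence to turn moment bounds into tail bounds with no loss in the exponent.

\begin{lemma}[Decoupling]\label{lem:dec}
Let $I\subset\{2,\dots,k\}$, $1<b<1+1/a$, $\rho>0$ and $q>1\vee(a/\rho)$. For $x$ in the open simplex, put $\Xi(x)=x_1^{-1}\prod_{i\in I}x_i^{-b}$. Let $F(x)\geq0$ be a function of $x$ and of the merged process such that $\|F(x)\|_{2q}\le C\,\Xi(x)^\rho$ for all $x$. Then
\[
\P\big(F(X)>K\text{ and }d_i(k)>m\text{ for all }i\in I\big)\le CK^{-a/\rho}.
\]
\end{lemma}

\begin{proof}
Put $a_i=a+\one_{i\in I}$ and let $\omega$ be the Dirichlet law with parameters $(a_i)_{i\le k}$. On the event considered, $y_i(k)=a_i+n_i$ with integers $n_i\geq0$, whose sum $N$ is at most $Z_k$. The conditional density of $X$ with respect to $\omega$ is
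\[
\frac{(\sum_ia_i)_N}{\prod_i(a_i)_{n_i}}\prod_ix_i^{n_i}\le\frac{(\sum_ia_i)_N}{N!}\prod_i\frac{n_i!}{(a_i)_{n_i}}\le CZ_k^C,
\]
because a multinomial probability is at most $1$. Now $Z_k$ has finite moments of all orders. By the Cauchy--Schwarz and Markov inequalities, the probability in the statement is at most
\begin{equation}\label{eq:dec}
C\int\E\big[Z_k^C\one_{F(x)>K}\big]\,\omega(\mathrm dx)\le C\int1\wedge\big(\Xi(x)^\rho/K\big)^q\,\omega(\mathrm dx).
\end{equation}
Take independent variables $\gamma_i$ with laws Gamma$(a_i)$, and let $\gamma$ be their sum. The vector $(\gamma_i/\gamma)_i$ has law $\omega$ and is independent of $\gamma$. We have $\P(\gamma_1<y)\le Cy^a$, and $\E[\gamma_i^{-ab}]<\infty$ for $i\in I$ since $ab<a+1$. Therefore
\[
\P(\gamma\le1)\cdot\omega(\Xi>z)\le\P\Big(\gamma_1^{-1}\prod_{i\in I}\gamma_i^{-b}>z\Big)\le Cz^{-a}.
\]
As $\rho q>a$, the right-hand side of \eqref{eq:dec} is at most $CK^{-a/\rho}$.
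\end{proof}

We shall \emph{mark} some of the vertices $v>k$, in one of two ways. In Section~\ref{sec:P}, a vertex is marked if it sends an edge to $[k]$, and we set $r=1$. In Section~\ref{sec:Q}, it is marked if it sends at least $m$ edges to a single vertex of the merged graph, and we set $r=m$. In both cases, let $\pi_v$ be the probability, given $\Hi_{v-1}$, that the first $r$ edges of $v$ suffice to mark it. The successive targets of $v$ are draws from a P\'olya urn, so they are exchangeable. Hence
\begin{equation}\label{eq:mark}
\pi_v\le\P(v\text{ is marked}\mid\Hi_{v-1},M_v)\le M_v^m\,\pi_v .
\end{equation}
Let $v_1<v_2<\cdots$ be the marked vertices. If there are finitely many, all terms involving a missing $v_i$ are read as zero.

\begin{lemma}[Marked vertices]\label{lem:mark}
For every $s\geq1$, we have $\sup_i\big(\|M_{v_i}\|_s+\|\Gamma_{v_i}\|_s\big)<\infty$.
\end{lemma}

\begin{proof}
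Let $B_v$ be the event that exactly $i-1$ vertices before $v$ are marked. Given $\Hi_v$, the variable $\Gamma_v$ has the law Gamma$(M_v+\delta)$. By \eqref{eq:mark},
\[
\E\big[M_{v_i}^s+\Gamma_{v_i}^s\big]\le\E\big[M_2^m(M_2^s+\Gamma_2^s)\big]\sum_{v>k}\E[\one_{B_v}\pi_v]\qquad\text{and}\qquad\sum_{v>k}\E[\one_{B_v}\pi_v]\le\sum_{v>k}\P(v_i=v)\le1 .\qedhere
\]
\end{proof}

\section{Adam is in $\mathcal P_K(n)$ with high probability}\label{sec:P}
This section proves the upper bound in Theorem~\ref{thm:simple}.

\begin{proposition}[Adam has a short address]\label{prop:P}
We have $\P(1\notin\mathcal P_K(n)\text{ for infinitely many }n)\le CK^{-a}$.
\end{proposition}

Fix $b=1+1/(2a)$, $q=a+1$ and an integer $k>8bq/(a\chi)$. Mark the vertices $v>k$ that send an edge to $[k]$. The entries of Adam's address will be bounded by
\[
J=k+\#\{v>k:D_v\geq S/k\},\qquad R(x)=k+\#\{i:D_{v_i}\geq xS\}\quad(0<x\le1).
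\]
Both are functions of the merged process.

\begin{lemma}[Moments of the ranks]\label{lem:ranks}
We have $\|J^b\|_{4q}<\infty$. For every $s\geq1$, we have $\|R(x)\|_s\le C/x$.
\end{lemma}

\begin{proof}
By \eqref{eq:ratio}, $D_v/S\le CL^\chi Wv^{-\chi/2}/\Gamma_{[k]}$, so $J\le k+CL^2(W/\Gamma_{[k]})^{2/\chi}$. Since $8bq/\chi<ak$, the first claim follows from H\"older's inequality.

Let $\tau_k+\sigma_i$ be the time of the $i$-th jump, after $\tau_k$, of the total weight of $[k]$. By the Poisson description of the Yule process, $P_i=\Gamma_{[k]}(e^{\sigma_i}-1)$ has the law Gamma$(i)$. Each marked vertex accounts for at least one such jump, so $\tau_{v_i}\geq\tau_k+\sigma_i$. The equality in \eqref{eq:ratio} then gives $D_{v_i}/S\le\Gamma_{v_i}/P_i$. By Lemma~\ref{lem:mark},
\[
\P(D_{v_i}\geq xS)\le\P(P_i\le i/2)+\P(\Gamma_{v_i}\geq xi/2)\le e^{-ci}+C\big(1\wedge(xi)^{-2s}\big).
\]
Minkowski's inequality yields $\|R(x)\|_s\le k+\sum_i\big(e^{-ci/s}+C(1\wedge(xi)^{-2})\big)\le C/x$.
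\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:P}]
Let $u_0$ be a vertex of $[k]$ with the largest limit degree, so that $D_{u_0}\geq S/k$. Following the first edge sent by each vertex, we obtain a path $u_0>u_1>\dots>u_s=1$ inside $[k]$. Let $I=\{u_i:0<i<s\}$. Each vertex of $I$ sends at least $m$ edges and receives one from $[k]$, so its degree in $\G(k)$ exceeds $m$.

Let $(j_0,\dots,j_s)$ be the address that describes this path in $\Gs(n)$. Every neighbor of a vertex of $[k]$ is either in $[k]$ or marked. By Lemma~\ref{lem:conv}, for all large $n$,
\begin{equation}\label{eq:address}
j_0\le J\qquad\text{and}\qquad j_i\le R(X_{u_i})\quad(1\le i\le s).
\end{equation}
Since $g(j)\le Cj^b$, the cost of this address is at most $CF_I(X)$, where
\[
F_I(x)=J^b\,R(x_1)\prod_{i\in I}R(x_i)^b .
\]
For each deterministic $I\subset\{2,\dots,k\}$, Lemma~\ref{lem:ranks} and H\"older's inequality give $\|F_I(x)\|_{2q}\le C\,\Xi(x)$. We conclude by Lemma~\ref{lem:dec} with $\rho=1$ and a union bound over the $2^{k-1}$ possible sets $I$.
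\end{proof}

\section{Adam is in $\mathcal Q_K(n)$ with high probability}\label{sec:Q}
When $m=1$ we have $\beta=\chi$, and the upper bound in Theorem~\ref{thm:multi} follows from Proposition~\ref{prop:P}. For $m\geq2$ it is given by the next result.

\begin{proposition}[Few heavy pairs outrank Adam and Eve]\label{prop:Q}
Let $m\geq2$. The probability that $1\notin\mathcal Q_K(n)$ for infinitely many $n$ is at most $CK^{-a\chi/\beta}$ if $\beta>0$, at most $Ce^{-c\sqrt K}$ if $\beta=0$, and at most $Ce^{-cK}$ if $\beta<0$.
\end{proposition}

If $\beta>0$, put $\rho=\beta/\chi$ and $q=1+a/\rho$, and fix $k>4\rho q/a$. Otherwise take $k=2$. We now mark the vertices $v>k$ that send at least $m$ edges to a single vertex of the merged graph. If $u<v$ form a heavy pair and $v>k$, then $v$ is marked, and $v$ is the younger vertex of at most $M_v$ heavy pairs. By Lemma~\ref{lem:conv}, for all large $n$ the rank of $\{1,2\}$ among the heavy pairs is at most
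\[
Q=k^2+\sum_iM_{v_i}\one\{D_{v_i}\geq D_1\wedge D_2\}.
\]
It is therefore enough to bound the tail of $Q$.

\subsection{Counting the heavy pairs}
Let $H_t$ be the sum of $M_v$ over the marked vertices $v\le t$.

\begin{lemma}\label{lem:H}
If $\beta>0$, then $U=\sup_{t\geq1}t^{-\beta}H_t$ has finite moments of all orders. If $\beta\le0$, put $\ell_*=\ell$ when $\beta=0$ and $\ell_*=1$ when $\beta<0$. Then $\P(H_{e^\ell}>C\ell\,\ell_*)\le Ce^{-c\ell}$ for all integers $\ell\geq2$.
\end{lemma}

\begin{proof}
Put $A_t=\sum_{k<v\le t}\pi_v$. For a small $\theta>0$, \eqref{eq:mark} gives
\[
\E\big[e^{\theta(H_v-H_{v-1})}\mid\Hi_{v-1}\big]\le1+\pi_v\,\E[M^me^{\theta M}]\le e^{C\pi_v}.
\]
So $\exp(\theta H_t-CA_t)$ is a supermartingale, and $\sup_t(\theta H_t-CA_t)$ has an exponential tail. It thus suffices to prove the lemma for $A_t$.

All weights are at least $a$, and $Z_{v-1}\geq a(v-1)$. Hence $\pi_v\le Cv^{-m}\sum_{u<v}y_u(v-1)^m$. On $\mathcal R_\ell$ and for $v>\ell$, Lemma~\ref{lem:clock} gives
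\[
\sum_{u\le\ell}y_u(v-1)^m\le C\ell^m(v/\ell)^{m\chi},\qquad y_u(v-1)\le C\,\Gamma_u^*\,(v/u)^\chi\quad(\ell<u<v).
\]
Since $m\chi=m-1+\beta$, we obtain on $\mathcal R_\ell$ that
\begin{equation}\label{eq:A}
A_t\le\ell+C\sum_{\ell<v\le t}v^{\beta-1}\Big(\ell^{1-\beta}+\sum_{\ell<u<v}u^{1-m-\beta}(\Gamma_u^*)^m\Big).
\end{equation}

If $\beta>0$, take $\ell=L$. Then $A_t\le Ct^\beta\big(L+\sum_uu^{1-m-\beta}(\Gamma_u^*)^m\big)$. The series has finite moments of all orders because $m-1+\beta>1$.

If $\beta\le0$, take $t=e^\ell$. We have $\sum_{u<v\le t}v^{\beta-1}\le C\ell_*u^\beta$, so \eqref{eq:A} gives
\[
A_t\le C\ell_*(\ell+\Sigma),\qquad\text{where}\quad\Sigma=\sum_{\ell<u\le t}u^{1-m}(\Gamma_u^*)^m .
\]
For a large constant $C_0$, with probability at least $1-Ce^{-\ell}$ we have $\Gamma_u^*\le C_0\ell$ for all $u\le t$. In that case $\Sigma$ is the sum of the independent variables $\xi_u=u^{1-m}(\Gamma_u^*\wedge C_0\ell)^m$. As $u>\ell$, we have $\xi_u\le C_0^{m-1}\Gamma_u^*$. Hence, for a small constant $\theta'>0$,
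\[
\E[e^{\theta'\xi_u}]\le1+\theta'\,\E[\xi_ue^{\theta'\xi_u}]\le1+Cu^{1-m}.
\]
Since $\sum_{u\le t}u^{1-m}\le1+\ell$, Chernoff's bound gives $\P(\Sigma>C\ell)\le Ce^{-\ell}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:Q}}
Suppose first that $\beta\le0$. Let $T$ be the last vertex with $D_T\geq D_1\wedge D_2=\Gamma_1\wedge\Gamma_2$, so that $Q\le k^2+H_T$. By \eqref{eq:decay},
\[
T\le CL^2\big(W/(\Gamma_1\wedge\Gamma_2)\big)^{2/\chi}.
\]
The right-hand side has a finite moment of some positive order, so $\P(T>e^\ell)\le Ce^{-c\ell}$. Lemma~\ref{lem:H} then gives $\P(Q>C\ell\,\ell_*)\le Ce^{-c\ell}$, which is the claim.

Suppose now that $\beta>0$. Since $i\le H_{v_i}\le Uv_i^\beta$, the bound \eqref{eq:ratio} gives
\[
D_{v_i}/S\le V_i\,i^{-1/\rho},\qquad\text{where}\quad V_i=CL^\chi U^{1/\rho}\,\Gamma_{v_i}/\Gamma_{[k]} .
\]
As $4\rho q<ak$, Lemmas~\ref{lem:mark} and~\ref{lem:H} and H\"older's inequality show that $\sup_i\|M_{v_i}V_i^{2\rho}\|_{2q}<\infty$. Therefore the function $F(x)=k^2+\sum_iM_{v_i}\one\{D_{v_i}\geq x_1S\}$ of the merged process satisfies
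\[
\|F(x)\|_{2q}\le k^2+C\sum_i\big(1\wedge x_1^{-2\rho}i^{-2}\big)\le Cx_1^{-\rho}.
\]
Adam and Eve play symmetric roles, so $\P(Q>K)\le2\,\P(F(X)>K)$. By Lemma~\ref{lem:dec} with $I=\varnothing$, this is at most $CK^{-a/\rho}$. \qed

\section{No smaller packet exists}
The following proposition completes the proofs of Theorems~\ref{thm:simple} and~\ref{thm:multi}. The case $m=1$ of Theorem~\ref{thm:simple} follows from (i), since then $\beta=\chi$.

\begin{proposition}[Lower bounds]\label{prop:lower}
Let $K\geq1$ and let $n$ be large enough in terms of $K$. On $\G(n)$, the error of every rule of size $K$ is at least
\[
\text{\emph{(i)} }\ cK^{-a\chi/\beta}\ \text{ if }\beta>0,\qquad\text{\emph{(ii)} }\ e^{-C\sqrt K}\ \text{ if }\beta=0,\qquad\text{\emph{(iii)} }\ e^{-CK}\ \text{ in all cases}.
\]
\emph{(iv)} If $m\geq2$ and $\nu_r\nu_{r+1}>0$, the error of every rule of size $K$ on $\Gs(n)$ is at least $cK^{-a}$.
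\end{proposition}

\subsection{Re-rooting a history}
A history $h$ of length $n$ has probability
\begin{equation}\label{eq:hist}
\P(h)=\prod_{j=2}^n\nu_{M_j}\cdot\prod_{w=1}^n(M_w+\delta)_{d_w(n)-M_w}\cdot\prod_z\frac1z,
\end{equation}
where $z$ runs over the denominators of the vertices $3,\dots,n$. Suppose that $M_2=m$, and let $v\geq3$ be a vertex with $M_v=m$.
\begin{itemize}
\item We say that $v$ is of \emph{type A} if all its edges go to $1$.
\item In case (iv), we say that $v$ is of \emph{type B} if its first edge goes to $1$ and the others go to distinct vertices $u_1,\dots,u_{m-1}>2$, each of out-degree $r$.
\end{itemize}
In both cases we define a new history $h^v$, in which the vertices arrive in the order
\[
v,\ 1,\ 2,\ \dots,\ v-1,\ v+1,\ \dots,\ n .
\]
The vertex $1$ now sends $m$ edges to $v$. The vertices other than $1$ and $v$ keep their lists of targets, except that for type B we append $v$ to the list of each $u_i$. For type A, the histories $h$ and $h^v$ give the same multigraph. For type B, they give the same simple graph. In $h^v$, the role of Adam is played by $v$.

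\begin{lemma}[Re-rooting]\label{lem:reroot}
Use type A for rules on $\G(n)$ and type B for rules on $\Gs(n)$. Let $t\le n$ and $\varrho>0$. Let $N=N(h)$ be the number of vertices $v\le t$ of this type with $\P(h^v)\geq\varrho\,\P(h)$. For every event $\mathcal E$ of positive probability, every rule of size $K$ has error at least
\[
\frac{\varrho}{(m-1)!\,t}\;\P(\mathcal E)\,\big(\E[N\mid\mathcal E]-K\big).
\]
\end{lemma}

\begin{proof}
Let $\phi(h,v)$ be the probability that the rule outputs $v$ when the history is $h$. It depends only on the observed graph pointed at $v$, up to isomorphism, and $\sum_v\phi(h,v)\le K$. So the rule misses the first vertex of $h^v$ with probability $1-\phi(h,v)$.

From $h^v$ and the integer $v$ one recovers $h$, up to the order of $u_1,\dots,u_{m-1}$ for type B. Indeed, the $u_i$ are the neighbors of $v$ among $3,\dots,v-1$. Each history therefore arises from at most $(m-1)!\,t$ pairs $(h,v)$. Summing over the pairs counted by $N$, the error is at least
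\[
\frac1{(m-1)!\,t}\sum_{(h,v)}\P(h^v)\big(1-\phi(h,v)\big)\geq\frac\varrho{(m-1)!\,t}\,\E\big[(N-K)_+\big].\qedhere
\]
\end{proof}

We need two more tools. The first is a set of typical out-degree sequences. Call $(M_j)_{j\geq2}$ \emph{regular} if
\begin{itemize}
\item $M_2=m$, and $Z_j\le C_1j$ and $|\Lambda_j-\chi\log j|\le C_1$ for all $j\geq2$;
\item for all integers $t\geq t_0$, the interval $(t,2t]$ contains at least $\nu_mt/2$ indices $j$ with $M_j=m$ and, in case (iv), at least $\nu_rt/2$ indices $j$ with $M_j=r$.
\end{itemize}
By Lemma~\ref{lem:clock} and the law of large numbers, we can fix $C_1$ and $t_0$ so that this has positive probability.

The second tool is the family of martingales of M\'ori \cite{Mori}. In the rest of this section, expectations of weights are conditional on all the out-degrees. An edge with denominator $z$ increases a weight $y$ by one with probability $y/z$, and this multiplies $(y)_s$ by $1+s/y$. Hence, for distinct $w,w'\le u\le j$ and integers $s,s'\geq0$,
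\begin{equation}\label{eq:mori}
\E\big[(y_w(j))_s\,(y_{w'}(j))_{s'}\mid\Hi_u\big]=(y_w(u))_s\,(y_{w'}(u))_{s'}\prod_z\Big(1+\frac{s+s'}z\Big),
\end{equation}
where $z$ runs over the denominators of $u+1,\dots,j$. The sum of $z^{-2}$ over all denominators is bounded by a constant. Thus
\begin{equation}\label{eq:mean}
\E[y_1(j)\mid\Hi_u]\geq c\,y_1(u)\,e^{\Lambda_j-\Lambda_u}.
\end{equation}

\subsection{The multigraph}
Let $v$ be of type A. Passing from $h$ to $h^v$ leaves the first two products in \eqref{eq:hist} unchanged. The denominators change as follows. The vertex $2$ acquires $m$ bounded denominators. Those of $3,\dots,v-1$ increase by $2m+\delta$. The $m$ denominators of $v$, each at least $a(v-1)$, disappear. The later ones are unchanged. Therefore
\begin{equation}\label{eq:typeA}
\P(h^v)/\P(h)\geq c\,v^m\,e^{-(2m+\delta)\Lambda_v}.
\end{equation}
Moreover, if $M_v=m$, Jensen's inequality shows that the conditional probability that $v$ is of type A is
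\begin{equation}\label{eq:probA}
\frac{\E[(y_1(v-1))_m\mid\Hi_u]}{(Z_{v-1})_m}\geq c\left(\frac{\E[y_1(v-1)\mid\Hi_u]}{Z_{v-1}}\right)^m\qquad(2\le u<v).
\end{equation}

\begin{proof}[Proof of (i)]
Let $\mathcal E$ be the event that the out-degrees are regular, and let $t\geq t_0\vee2$. By \eqref{eq:mean} and \eqref{eq:probA}, each $v\in(t,2t]$ with $M_v=m$ is of type A with conditional probability at least $ct^{\beta-1}$. By \eqref{eq:typeA} we may take $\varrho=ct^{m-\chi(2m+\delta)}$. Lemma~\ref{lem:reroot} bounds the error from below by
\[
ct^{m-1-\chi(2m+\delta)}\,(ct^\beta-K).
\]
Since $m-1-\chi(2m+\delta)+\beta=-\chi a$, it remains to take for $t$ a large multiple of $K^{1/\beta}$.
\end{proof}

\begin{proof}[Proof of (iii) and (ii)]
Let $\mathcal S_\ell$ be the event that $M_2=\dots=M_\ell=m$ and that all the edges of $3,\dots,\ell$ go to $1$. Along this event, the vertex $1$ carries a fraction of the total weight that is bounded away from zero. So $\P(\mathcal S_\ell)\geq e^{-C\ell}$. The denominators are spaced by at least $1$, so $\Lambda_v\le C+\log Z_v$, and the ratio \eqref{eq:typeA} is at least $cZ_v^{-C}$. On $\mathcal S_\ell$, the vertices $3,\dots,\ell$ are all of type A. Lemma~\ref{lem:reroot} with $\mathcal E=\mathcal S_\ell$ and $t=\ell=K+3$ gives (iii).

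Now let $\beta=0$ and $\ell\geq t_0\vee3$. Let $\mathcal E$ be the intersection of $\mathcal S_\ell$ with the independent event that $(M_j)_{j>\ell}$ is the tail of some regular sequence. Then $\P(\mathcal E)\geq e^{-C\ell}$. On $\mathcal E$, the denominators of the vertices $j>\ell$ are at most what they are for that regular sequence. So for $j\geq\ell$ we have $Z_j\le C_1j$ and $\Lambda_j-\Lambda_\ell\geq\chi\log(j/\ell)-2C_1$. Also $y_1(\ell)\geq c\ell$. By \eqref{eq:mean} and \eqref{eq:probA}, each $v>\ell$ with $M_v=m$ is of type A with conditional probability at least
\[
c\,(\ell/v)^{m(1-\chi)}=c\,\ell/v .
\]
Take $t=2^\ell\ell$. Each of the $\ell$ dyadic blocks of $(\ell,t]$ contains on average at least $c\ell$ vertices of type A, and we may take $\varrho=e^{-C\ell}$. So the error is at least $e^{-C\ell}(c\ell^2-K)$. Taking for $\ell$ a large multiple of $\sqrt K$ gives (ii).
\end{proof}

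\subsection{The simple graph}
\begin{proof}[Proof of (iv)]
Let $\mathcal E$ be the event that the out-degrees are regular, and condition on such out-degrees. Let $t$ be large and $n\geq4t$. Let $\Pi_v$ be the product of $1+2/z$ over the denominators of $v+1,\dots,n$. Call $v\in(2t,4t]$ \emph{good} if it is of type B, with $u_1,\dots,u_{m-1}\in(t,2t]$, and if
\begin{equation}\label{eq:good}
y_1(n)\,y_v(n)\geq c_1t^\chi\,\Pi_v ,
\end{equation}
where $c_1>0$ is a small constant.

We first show that each $v\in(2t,4t]$ with $M_v=m$ is good with probability at least $ct^{\chi-1}$. We have $(y)_2\le(1+1/a)y^2$ for $y\geq a$, and $1+2s/z\le(1+s/z)^2$. By \eqref{eq:mori}, the second moment of $y_1(2t)$ is therefore at most a constant times its squared mean. The same holds for $y_1(n)y_v(n)$ given $\Hi_v$. Now proceed in order.
\begin{itemize}
\item By the Paley--Zygmund inequality and \eqref{eq:mean}, $y_1(2t)\geq ct^\chi$ with probability at least $c$.
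\item The first edge of $v$ then goes to $1$ with probability at least $ct^{\chi-1}$.
\item Each further edge of $v$ goes to a new vertex of $(t,2t]$ of out-degree $r$ with probability at least $a(\nu_rt/2-m)/Z_{4t}\geq c$.
\item The conditional mean of $y_1(n)y_v(n)$ given $\Hi_v$ is $a\,y_1(v)\,\Pi_v$. By Paley--Zygmund again, \eqref{eq:good} holds with probability at least $c$.
\end{itemize}
So the expected number of good vertices is at least $ct^\chi$.

Next we compare $\P(h^v)$ with $\P(h)$ for a good $v$, using \eqref{eq:hist}. The first product is multiplied by $(\nu_{r+1}/\nu_r)^{m-1}$. In the second product, each $u_i$ loses the factor $r+\delta$. The final degrees of $1$ and $v$ both increase by $m-1$, which gains a factor at least $(y_1(n)y_v(n))^{m-1}$. The denominators change as follows.
\begin{itemize}
\item The vertex $2$ acquires $m$ bounded denominators.
\item Those of $3,\dots,v-1$ increase by $2m+\delta$, and those of $t+1,\dots,v-1$ increase further by at most $2(m-1)$. This costs a factor at most $e^{(2m+\delta)\Lambda_{4t}+2(m-1)(\Lambda_{4t}-\Lambda_t)}\le Ct^{\chi(2m+\delta)}$.
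\item The $m$ denominators of $v$ disappear, and the vertices $u_i$ acquire one each. All of these are of order $t$, so this gains a factor at least $ct$.
\item Those of $v+1,\dots,n$ increase by $2(m-1)$. This costs a factor at most $\Pi_v^{m-1}$.
\end{itemize}
Altogether, by \eqref{eq:good},
\[
\frac{\P(h^v)}{\P(h)}\geq c\,t^{1-\chi(2m+\delta)}\left(\frac{y_1(n)y_v(n)}{\Pi_v}\right)^{m-1}\geq c\,t^{1-\chi(a+1)} .
\]
By Lemma~\ref{lem:reroot}, the error is at least $ct^{-\chi(a+1)}(ct^\chi-K)$. Taking for $t$ a large multiple of $K^{1/\chi}$ gives (iv).
\end{proof}

\section{Adam in noise}
\subsection{Below the threshold}
We prove Theorem~\ref{thm:noise}(i). The noisy degree of $v$ is $\bar d_v(n)$ plus a binomial variable with parameters $n-1-\bar d_v(n)$ and $p$. By Bernstein's inequality and a union bound, with probability $1-o(1)$ it equals
\[
(n-1)p+(1-p)\,\bar d_v(n)+O\big(\sqrt{np\log n}+\log n\big)
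\]
for all $v\le n$. The error term is $o(n^\chi)$. Take $k$ as in Section~\ref{sec:P}. By Lemma~\ref{lem:conv} and its proof, with probability $1-o(1)$, for each $u\in[k]$ every vertex whose noisy degree is at least that of $u$ has $D_v\geq D_u$. The set $\{v:D_v\geq\min_{u\le k}D_u\}$ is finite and does not depend on $n$. As $p\to0$, it spans no noise edge with probability $1-o(1)$. So \eqref{eq:address} holds in the noisy graph with probability $1-o(1)$, and the proof of Proposition~\ref{prop:P} applies unchanged. \qed

\medskip
An observer can always add the noise, so the lower bounds of Proposition~\ref{prop:lower} remain valid for the noisy graph.

\subsection{Above the threshold}
We prove Theorem~\ref{thm:noise}(ii) by a second moment computation. Here $\chi=1/2$ and $\lambda:=1/p=o(\log n)$. Write $\mathcal T$ for the tree $\G(n)$, $d_u$ for its degrees and $\Delta$ for their maximum. By Lemma~\ref{lem:clock}, the ratio $d_u/(\Gamma_u^*\sqrt{n/u})$ is almost surely bounded in $u$ and $n$. Hence, with probability arbitrarily close to $1$ when the constant $A$ is large,
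\[
\Delta\le A\sqrt n\qquad\text{and}\qquad\sum_ud_u^2\le An\log n .
\]
We fix such a tree and reveal its shape to the observer.

Let $\mathbf P_w$ be the law of the observed graph given that Adam receives the label $w$, and let $\mathbf Q$ be the law of the noise alone. Let $\sigma$ be a uniform permutation of $[n]$ that fixes $1$, and view $\mathcal T$ as a set of edges. Then
\[
\mathcal X:=\E_{\mathbf Q}\Big[\Big(\frac{\mathrm d\mathbf P_w}{\mathrm d\mathbf Q}\Big)^2\Big]=\E\big[\lambda^{|\mathcal T\cap\sigma\mathcal T|}\big]\le\sum_{F\subset\mathcal T}\lambda^{|F|}\,\P(\sigma F\subset\mathcal T).
\]
By the Cauchy--Schwarz inequality, a rule of size $K$ succeeds with probability at most
\[
\frac1n\sum_w\sqrt{\mathcal X\,\mathbf Q(w\text{ is output})}\le\sqrt{\mathcal XK/n}.
\]
So it suffices to show that $\mathcal X\le n^{o(1)}$.

Put $\kappa=e/(n-1)$ and $\theta=\lambda\kappa$. Suppose that $F$ covers $s$ vertices other than $1$. Since $(n-1)\cdots(n-s)\geq\kappa^{-s}$, the probability $\P(\sigma F\subset\mathcal T)$ is at most $\kappa^s$ times the number of homomorphisms from $F$ to $\mathcal T$ that fix $1$. Root $\mathcal T$ at $1$. For vertices $u$ and $x$, let $f(u,x)$ be the sum, over the subtrees $F$ with top vertex $u$ (including the trivial one), of $\theta^{|F|}$ times the number of homomorphisms from $F$ to $\mathcal T$ sending $u$ to $x$. Decomposing at $u$, and decomposing a forest into its components, we get
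\[
f(u,x)=\prod_{u'\text{ child of }u}\Big(1+\theta\sum_{x'\sim x}f(u',x')\Big),\qquad\mathcal X\le f(1,1)\exp\Big(\kappa\sum_{u,x}\big(f(u,x)-1\big)\Big).
\]

Call a vertex \emph{big} if its degree exceeds $1/(10\theta\Delta)$. Let $B$ be the number of big vertices, and let $b_u$ be the number of big neighbors of $u$. Put $\Phi=\exp(2\theta\Delta^2+1)$. Our assumptions on $\mathcal T$ and $\lambda$ give
\[
B\le(10\theta\Delta)^2\sum_ud_u^2\le n^{o(1)}\qquad\text{and}\qquad\Phi\le n^{o(1)}.
\]
So $\theta\Phi B^2\le1/10$ for large $n$. We claim that
\begin{equation}\label{eq:f}
\log f(u,x)\le2\theta d_ud_x+\theta\Phi\,b_ub_x .
\end{equation}
The bound \eqref{eq:f} for a pair $(u,x)$ implies that $f(u,x)\le\Phi$. It also implies that $f(u,x)\le e^{3/10}\le2$ unless both $u$ and $x$ are big. Inserting these two facts for the children of $u$ into the recursion gives \eqref{eq:f} for $u$. The claim follows by induction from the leaves.

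Finally, we use $e^y-1\le2y$ on $[0,1]$, together with $\sum_ud_u\le2n$ and $\sum_ub_u\le B\Delta$, to get
\[
\kappa\sum_{u,x}\big(f(u,x)-1\big)\le\kappa\big(B^2\Phi+16\,\theta n^2+2\theta\Phi B^2\Delta^2\big)=O(\lambda).
\]
Hence $\mathcal X\le\Phi\,e^{O(\lambda)}\le n^{o(1)}$, which proves Theorem~\ref{thm:noise}(ii). \qed

\end{document}
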